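\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\GPL}{\mathrm{G/PL}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\ch}{\mathrm{ch}}

\title[Free circle actions on homotopy spheres]{On free circle actions on homotopy spheres \\ of dimension $4k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

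\begin{document}

\begin{abstract}
We determine which homotopy spheres in $bP_{4k}$ admit a smooth free circle action when $k$ is not a power of $2$. For the other $k\geq 3$ we determine them up to index $2$. We also show that for all $k\geq 3$ the homotopy $(4k-1)$-spheres with such an action form a group.
\end{abstract}

\maketitle

\section*{Introduction}

The orbit space of a smooth free circle action on a homotopy sphere $\Sigma^{2n-1}$ is a smooth manifold homotopy equivalent to $\CC P^{n-1}$, and every such manifold is obtained in this way. The question of which homotopy spheres carry such an action goes back to the 1960s. Hsiang constructed infinitely many actions by surgery \cite{Hsi}. Montgomery and Yang settled dimension $7$, where exactly $10$ of the $28$ oriented homotopy spheres occur \cite{MY}. Brumfiel set up the general problem and treated dimensions $9$, $11$ and $13$ \cite{Bru68,Bru71}. Later work has concentrated on the Kervaire spheres (see \cite{KN}) and on spheres which bound no parallelizable manifold, most recently in \cite{BQ}. For the cyclic group $bP_{4k}$, which contains the classical exotic spheres of Milnor and Brieskorn, no answer for general $k$ seems to be known. We give the answer when $k$ is not a power of $2$, and up to a factor $2$ otherwise.

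There are two difficulties. First, the spheres in question are the values of a signature obstruction. This is a non-linear polynomial whose coefficients involve Bernoulli numbers, and it must be evaluated modulo the order of $bP_{4k}$, which is divisible by irregular primes. Second, the polynomial may only be evaluated where a Kervaire obstruction vanishes, and that obstruction depends on the stable cohomotopy of $\CC P^{2k}$, which is unknown.

Our treatment of the first difficulty resembles the method by which Macko and Wegner classified fake lens spaces \cite{MW}. They write the $\rho$-invariant as a polynomial in $f^2$, where $f=(1+\chi)/(1-\chi)$, filter by degree, find a best element in each degree, and measure it by valuations. Each degree contributes a factor $4$ to their answer. In our problem the homotopy sphere is read off from a constant term in the same polynomial. At the prime $2$ the factor $4$ per degree shows that only the lowest degree matters. At an odd prime we need one degree above $k/2$ whose best element has a unit as leading coefficient. We find such a degree without knowing which Bernoulli numbers the prime divides, by means of a Hankel determinant. For the second difficulty we show that squares in the mod $2$ cohomology of $\SG$ lift to integral classes. This makes the unknown cohomotopy irrelevant unless $k$ is a power of $2$.

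The same calculations apply in every coset of $bP_{4k}$. They show that the irregular answer in dimension $7$ is not repeated: in all higher dimensions $4k-1$ the spheres with a free circle action form a group.

\section{Statement of results}

Let $\Theta_m$ be the group of oriented homotopy $m$-spheres. For $k\geq2$ the subgroup $bP_{4k}\subset\Theta_{4k-1}$ is cyclic, generated by the Milnor sphere $\Sigma_M$, and its order is divisible by $2^{2k-2}$ \cite{KM}. We write $\nu$ for the $2$-adic valuation and $\ZZ_p$ for the $p$-adic integers.

\begin{defn}
Let $F_m\subset\Theta_m$ be the set of homotopy spheres which admit a smooth free action of the circle.
\end{defn}

\begin{thm}\label{main}
Suppose that $k$ is not a power of $2$. Then $m\Sigma_M\in bP_{4k}$ admits a smooth free circle action if and only if $m$ is divisible by $2^{\nu(k)+1}$.
\end{thm}

This is part of a statement about all of $\Theta_{4k-1}$. Recall that $\Theta_{4k-1}/bP_{4k}\cong\pi^s_{4k-1}/\operatorname{im}J$. Let $T_{4k-1}$ be the image of the composite
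\[
\widetilde\pi^0_s(\CC P^{2k-1})\xrightarrow{\pi^*}\pi^s_{4k-1}\longrightarrow\pi^s_{4k-1}/\operatorname{im}J,
\]
where $\pi\colon S^{4k-1}\to\CC P^{2k-1}$ is the Hopf map. Call $k$ \emph{exceptional} if some map $\CC P^{2k}\to\SG$ restricts to a normal invariant of $\CC P^{2k-1}$ with non-zero Kervaire obstruction.

\begin{thm}\label{main2}
Let $k\geq3$. Then $F_{4k-1}$ is a subgroup of $\Theta_{4k-1}$ and there is an exact sequence
\[
0\longrightarrow 2^{a}\cdot bP_{4k}\longrightarrow F_{4k-1}\longrightarrow T_{4k-1}\longrightarrow0,
\]
where $a=\nu(k)$ if $k$ is exceptional and $a=\nu(k)+1$ otherwise. Every exceptional $k$ is a power of $2$, and $k=4$ is exceptional.
\end{thm}

For example, in dimensions $15$, $19$ and $23$ the elements of $bP_{4k}$ with a free circle action are the multiples of $4\Sigma_M$, $2\Sigma_M$ and $4\Sigma_M$ respectively. We do not decide whether $k=8,16,32,\dots$ are exceptional, so a factor $2$ remains undetermined for these $k$. Nor do we compute $T_{4k-1}$, which is a problem in stable homotopy theory. Neither point affects the following consequence.

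\begin{cor}
Let $k\geq3$. Every element of odd order in $bP_{4k}$ admits a smooth free circle action, and no generator of $bP_{4k}$ does.
\end{cor}

The method also handles the other family of spheres bounding parallelizable manifolds. The following statement is known in many dimensions through work of Brumfiel and Kitada, see \cite{Bru71,KN}. We include it for completeness and claim no priority.

\begin{cor}\label{kerv-sphere}
If $k\geq2$ and $k+1$ is not a power of $2$, then the Kervaire sphere of dimension $4k+1$ admits no smooth free circle action.
\end{cor}

Sections \ref{sec:htpy} and \ref{sec:surg} collect known material on fibre homotopy trivial bundles and on surgery. Section \ref{sec:rho} expresses the signature obstruction through the $\rho$-invariant. The new work is in section \ref{sec:calc}.

\section{Homotopy classification of bundles}\label{sec:htpy}

Write $P^n=\CC P^n$. Let $H$ be the Hopf line bundle, $x=c_1(H)$ and $\omega=H_\RR-2$. The smooth normal invariants form an abelian group $\sN(P^n)=[P^n,\GO]$ under Whitney sum. An element $\xi$ has an underlying stable bundle $\bar\xi\in\KO(P^n)$. We fix its sign so that the domain of the associated normal map has stable tangent bundle pulled back from $TP^n\oplus\bar\xi$. There is an exact sequence
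\[
[P^n,\SG]\longrightarrow\sN(P^n)\longrightarrow J_n\longrightarrow0,
\]
where $J_n\subset\KO(P^n)$ consists of the stably fibre homotopy trivial bundles. We call $\xi$ \emph{tangential} if $\bar\xi=0$.

For a prime $p$ we fix a positive integer $g$, namely $g=3$ if $p=2$ and a primitive root modulo $p^2$ otherwise. For $l\geq1$ put $\theta_l=(H^{gl}-H^l)_\RR$.

\begin{thm}[\cite{Ada,AW,Fuj,Qui}]\label{J}
\
\begin{enumerate}
\item The group $\KO(P^n)$ is generated by the positive powers of $\omega$, or equivalently by the classes $(H^l)_\RR-2$. For $n=2k$ it is free with basis $\omega,\dots,\omega^k$.
\item We have $J_n\otimes\ZZ_{(p)}=(\psi^g-1)\KO(P^n)\otimes\ZZ_{(p)}$. So this group is generated by the $\theta_l$.
\end{enumerate}
\end{thm}

In particular the restriction $J_n\to J_{n-1}$ is onto.

\section{The surgery exact sequence}\label{sec:surg}

For $n\geq3$ an element $\xi\in\sN(P^n)$ is the normal invariant of a homotopy equivalence from a smooth manifold if and only if its surgery obstruction $s(\xi)\in L_{2n}(\ZZ)$ vanishes \cite{Wal}. We write $s_k(\xi)\in\ZZ$ for the obstruction of the restriction of $\xi$ to $P^{2k}$, and $c_k(\xi)\in\FF_2$ for that of its restriction to $P^{2k-1}$.

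\subsection{Homotopy spheres}

Write $P^n=P_0\cup D^{2n}$, where $P_0$ is the disk bundle of $H$ over $P^{n-1}$. Let $E$ be the group, under Whitney sum, of homotopy classes of maps of pairs $(P^n,P_0)\to(\GPL,\GO)$. There are evident homomorphisms $\sN(P^n)\to E\to\sN(P^{n-1})$. Each $e\in E$ is in particular a PL normal invariant of $P^n$ and has a surgery obstruction $s(e)$. Restriction to $D^{2n}$ defines a homomorphism
\[
o\colon E\longrightarrow\pi_{2n}(\GPL,\GO)\cong\Theta_{2n-1},
\]
which vanishes on the image of $\sN(P^n)$. The next proposition is in substance due to Brumfiel \cite{Bru71}.

\begin{prop}\label{d}
Let $n\geq4$. The map $E\to\sN(P^{n-1})$ is onto, and there is a function $d\colon\sN(P^{n-1})\to\Theta_{2n-1}$ with these properties.
\begin{enumerate}
\item $F_{2n-1}=\{\pm d(\zeta)\mid s(\zeta)=0\}$.
\item If $e\in E$ maps to $\zeta$, then $d(\zeta)=o(e)-s(e)\Sigma_0$. Here $\Sigma_0$ is the suitably oriented Milnor sphere for $n$ even and the Kervaire sphere for $n$ odd.
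\item The image of $d(\zeta)$ in $\pi_{2n-1}(\GO)$ is $\pm\pi^*\zeta$. Hence $d(\zeta)\in bP_{2n}$ if and only if $\zeta$ extends over $P^n$.
\end{enumerate}
\end{prop}

\begin{proof}
By the $\pi$-$\pi$ theorem, $\zeta\in[P_0,\GO]$ is the normal invariant of a homotopy equivalence of pairs $(W,\partial W)\to(P_0,\partial P_0)$, where $W$ is smooth and unique up to diffeomorphism. Put $d(\zeta)=\partial W$. If $\zeta$ is the normal invariant of a homotopy equivalence $X\to P^{n-1}$, then $W$ is the induced disk bundle over $X$, and the circle acts freely on its boundary. Every free action arises in this way, which gives (1).

Coning off $\partial W$ yields a closed PL manifold homotopy equivalent to $P^n$. This defines a lift $e_\zeta\in E$ of $\zeta$ with $s(e_\zeta)=0$. The class $o(e_\zeta)$ is the obstruction to extending the smoothing of $W$ over the cone, which is $d(\zeta)$. Any other lift is $e_\zeta+z$ with $z\in\pi_{2n}(\GPL)=L_{2n}(\ZZ)$. We have $s(e_\zeta+z)=z$ and $o(z)=z\Sigma_0$, and (2) follows.

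The map $\Theta_{2n-1}\to\pi_{2n-1}(\GO)$ has kernel $bP_{2n}$ and sends $o(e)$ to $\pm\zeta|_{\partial P_0}$. This gives (3).
\end{proof}

\subsection{The Kervaire obstruction}

\begin{thm}[\cite{RS,BMM}]\label{BMM}
There are classes $K_j\in H^{2^{j+1}-2}(\GO;\FF_2)$, $j\geq1$, primitive for the Whitney sum, with the following property. For a closed simply connected smooth manifold $X$ of dimension $4m-2$ with total Wu class $V$, the surgery obstruction of $\xi\colon X\to\GO$ is $\langle V^2\sum_j\xi^*K_j,[X]\rangle$.
\end{thm}

For $\xi\in\sN(P^n)$ and $2^j-1\leq n$ write $\xi^*K_j=\kappa_j(\xi)x^{2^j-1}$. The $\kappa_j$ are homomorphisms to $\FF_2$ and are compatible with restriction.

\begin{cor}\label{c-kappa}
We have $c_m=\kappa_{\nu(m)+1}$. In particular $c_m$ is a homomorphism.
\end{cor}

\begin{proof}
For $P^{2m-1}$ we have $V^2=\sum_r\binom{2m-1-r}{r}x^{2r}$. The class $K_j$ is paired with the term $r=m-2^{j-1}$, whose coefficient is $\binom{m-1+2^{j-1}}{2^j-1}$. This is odd exactly when $m\equiv2^{j-1}\pmod{2^j}$.
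\end{proof}

\section{The $\rho$-invariant}\label{sec:rho}

\subsection{Definitions}

Fix $k\geq1$. Put $\chi=e^x$ and
\[
f=\frac{1+\chi}{1-\chi},\qquad y=\chi-2+\chi^{-1}=\frac4{f^2-1}.
\]
Then $H^{4*}(P^{2k};\QQ)=\QQ[y]/(y^{k+1})$ and $\ch(\omega\otimes\CC)=y$. Let $\sL$ be the multiplicative class of the series $(z/2)/\tanh(z/2)$. For a stable real bundle $\theta$ we have
\begin{equation}\label{logL}
\log\sL(\theta)=\sum_{i\geq1}(2^{2i-1}-1)\frac{B_{2i}}{2i}\,\ch_{2i}(\theta\otimes\CC),
\end{equation}
where $B_m$ are the Bernoulli numbers. This formula extends $\sL$ to $J_{2k}\otimes\ZZ_p$. For a smooth or PL normal invariant $\xi$ we write $\sL(\xi)$ for the class of its underlying bundle.

\begin{defn}
For $\Lambda\in\QQ[y]/(y^{k+1})$ expand $f^{2k}\Lambda$ in descending powers of $f^2$, and let $\rho_\Lambda(f)$ be its polynomial part. Put $I(\Lambda)=\rho_\Lambda(1)$. We extend the linear form $I$ to $p$-adic coefficients.
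\end{defn}

\subsection{Properties}

\begin{prop}\label{I}
We have $I(y^j)=4^j\binom kj$. For every smooth or PL normal invariant $\xi$ of $P^{2k}$ we have $8s(\xi)=I(\sL(\xi))-1$.
\end{prop}

\begin{proof}
Put $u=\tanh(x/2)=-1/f$. By definition $I(\Lambda)$ is the coefficient of $u^{2k}$ in $\Lambda/(1-u^2)$. The first claim follows because $y=4u^2/(1-u^2)$. By the signature theorem the domain of the normal map has signature
\[
4^k\langle\sL(P^{2k})\sL(\xi),[P^{2k}]\rangle
=\operatorname{Res}_{x=0}\frac{\sL(\xi)\,dx}{2u^{2k+1}}
=\operatorname{Res}_{u=0}\frac{\sL(\xi)\,du}{u^{2k+1}(1-u^2)}=I(\sL(\xi)).
\]
This signature equals $1+8s(\xi)$.
\end{proof}

\begin{rem}
Applying the proposition to each $P^{2i}\subset P^{2k}$ gives
\[
\rho_{\sL(\xi)}(f)=f^{2k}+\sum_{i=1}^{k-1}8s_i(\xi)\,(f^{2k-2i}-f^{2k-2i-2})+8s_k(\xi).
\]
If $c_k(\xi)=0$, then $\xi|_{P^{2k-1}}$ comes from a free circle action. By \cite[Theorem 14C.4]{Wal} the right side without its last term is the $\rho$-invariant of that action. This is the polynomial studied in \cite{MW}. The last term identifies the sphere, by Proposition \ref{d}.
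\end{rem}

\begin{lem}\label{integral}
For every prime $p$ and every $\theta\in J_{2k}\otimes\ZZ_p$ we have $\sL(\theta)\in1+2y\,\ZZ_p[y]$. For $p=2$ we have $\sL(\theta_1)=1+2y/(3+y)$.
\end{lem}

\begin{proof}
The set $1+2y\ZZ_p[y]$ is closed under products and under powers with exponents in $\ZZ_p$. By Theorem \ref{J} it therefore suffices to treat the $\theta_l$. The series $\sL(\theta_l)$ arises from $\sL(\theta_1)$ by substituting $\chi^l-2+\chi^{-l}\in y\ZZ[y]$ for $y$, so we may take $l=1$. Now
\[
\sL(\theta_1)=\frac{g(\chi-1)(\chi^g+1)}{(\chi+1)(\chi^g-1)}.
\]
For $g=3$ this is $3(1+y)/(3+y)$, as claimed. For $p$ odd it is a power series in $\chi-1$ over $\ZZ_{(p)}$. Since $y$ is an integral power series in $\chi-1$ with leading term $(\chi-1)^2$, the coefficients with respect to $y$ lie in $\ZZ_{(p)}$ as well.
\end{proof}

So there is a homomorphism $t\colon\sN(P^{2k})\to\ZZ$ with $\sL(\xi)=1+2t(\xi)y+\cdots$. Equivalently, $p_1(\bar\xi)=24\,t(\xi)x^2$.

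Let $k\geq2$ and $n=2k$. For $e\in E$ the class $\sL(e)$ modulo $y^k$ is determined by the smooth normal invariant $e|_{P^{2k-2}}$. Hence for every $p$
\begin{equation}\label{Le}
\sL(e)\in1+2y\,\ZZ_p[y]\pmod{y^k}.
\end{equation}
For $\theta$ in $J_{2k}$ or in $J_{2k}\otimes\ZZ_p$ put
\[
\Phi_e(\theta)=\tfrac18\,I\big(\sL(e)(\sL(\theta)-1)\big).
\]
This depends on $\sL(e)$ only modulo $y^k$. For $\xi\in\sN(P^{2k})$ we have $\Phi_e(\bar\xi)=s(e+\xi)-s(e)$. So if $e$ lifts $\zeta$, then Proposition \ref{d} gives
\begin{equation}\label{shift}
d(\zeta+\xi|_{P^{2k-1}})=d(\zeta)-\Phi_e(\bar\xi)\,\Sigma_0.
\end{equation}

\section{Calculations}\label{sec:calc}

The results of section 1 follow from three theorems.

\begin{thm}\label{congr}
Let $k\geq2$.
\begin{enumerate}
\item For $\xi\in\sN(P^{2k})$ we have $s_k(\xi)\equiv k\,t(\xi)\pmod{2^{\nu(k)+1}}$.
\item For $e,e'\in E$ we have $s(e+e')\equiv s(e)+s(e')\pmod{2^{\nu(k)+1}}$.
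\end{enumerate}
\end{thm}

Part (1) is the congruence behind the theorem of Kitada and Nagura \cite{KN} on the first Pontrjagin class of a homotopy $P^{2k}$.

\begin{thm}\label{realize}
Let $k\geq3$ and $e\in E$. For every multiple $m$ of $2^{\nu(k)+1}$ and every integer $b\geq1$ there is $\xi\in2\sN(P^{2k})$ with $\Phi_e(\bar\xi)\equiv m\pmod b$.
\end{thm}

\begin{thm}\label{kerv}
Let $k\geq2$, and let $j$ range over the positive integers with $2^j-1\leq2k$.
\begin{enumerate}
\item There is $\varepsilon\in\sN(P^{2k})$ with $t(\varepsilon)$ odd and $\kappa_j(\varepsilon)=1$ for all $j$.
\item For each $\xi\in\sN(P^{2k})$ there is a tangential $\alpha$ such that $\kappa_j(\xi)\equiv t(\xi)+\kappa_j(\alpha)\pmod2$ for all $j$.
\item If $\alpha\in\sN(P^{2k})$ is tangential and $2^j-1\leq k$, then $\kappa_j(\alpha)=0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
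Put $B=2^{\nu(k)+1}bP_{4k}$ and let $A\subset\sN(P^{2k-1})$ be the kernel of $c_k$. By Proposition \ref{d}(2) and Theorem \ref{congr}(2), the function $d$ becomes a homomorphism modulo $B$. Since $c_k$ vanishes on $2\sN(P^{2k})$, formula \eqref{shift} and Theorem \ref{realize} with $b=|bP_{4k}|$ show that $d(A)+B=d(A)$. So $d(A)$ is a subgroup containing $B$. By Proposition \ref{d}(1) it equals $F_{4k-1}$.

By Proposition \ref{d}(2) and (3),
\[
F_{4k-1}\cap bP_{4k}=\{-s_k(\xi)\Sigma_0\mid\xi\in\sN(P^{2k}),\ c_k(\xi)=0\}.
\]
By Theorem \ref{congr}(1) this group is $2^{\nu(k)}bP_{4k}$ if some $\xi$ has $c_k(\xi)=0$ and $t(\xi)$ odd, and it is $B$ otherwise. Given such a $\xi$, Theorem \ref{kerv}(2) and Corollary \ref{c-kappa} give a tangential $\alpha$ with $c_k(\alpha)=1$. Given such an $\alpha$, we can take $\xi=\varepsilon+\alpha$. Thus the first case occurs exactly when $k$ is exceptional.

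If $k$ is not a power of $2$, then $k\geq3\cdot2^{\nu(k)}$. So Theorem \ref{kerv}(3) applies with $j=\nu(k)+1$, and $k$ is not exceptional. For $k=4$ recall that $\sigma^2\in\pi_{14}^s$ has Kervaire invariant one and that $\eta\sigma^2=0$ \cite{Bro69,Tod}. So $\sigma^2\colon S^{14}\to\SG$ extends over $P^8/P^6=S^{14}\cup_\eta e^{16}$, and $4$ is exceptional.

It remains to identify the image of $F_{4k-1}$ in $\pi_{4k-1}(\GO)=\pi^s_{4k-1}/\operatorname{im}J$, which is $\pi^*A$. The restriction of $\varepsilon$ to $P^{2k-1}$ has $c_k=1$ and is killed by $\pi^*$. Hence $\pi^*A=\pi^*\sN(P^{2k-1})$. As $J_{2k}\to J_{2k-1}$ is onto, every element of $\sN(P^{2k-1})$ is the sum of a tangential element and an element which extends over $P^{2k}$. Since $\SG\simeq Q_0S^0$, the image is $T_{4k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kerv-sphere}]
Suppose that $\Sigma\in bP_{4k+2}$ has a free circle action. By Proposition \ref{d} there is $\xi\in\sN(P^{2k+1})$ with $s_k(\xi)=0$ and $\Sigma=c_{k+1}(\xi)\Sigma_0$. Let $\zeta=\xi|_{P^{2k}}$ and $j=\nu(k+1)+1$, so that $2^j-1\leq k$. By Theorem \ref{congr}(1) the integer $t(\zeta)$ is even. By Theorem \ref{kerv}(2) and (3) we get $c_{k+1}(\xi)=\kappa_j(\zeta)=0$. So $\Sigma$ is the standard sphere, whereas the Kervaire sphere is exotic in these dimensions \cite{Bro69}.
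\end{proof}

\noindent\textbf{Scheme of the remaining proofs.}
Subsection \ref{sub:2} proves Theorem \ref{congr} and the $2$-adic case of Theorem \ref{realize}. Subsection \ref{sub:good} finds, for each odd prime, a good degree above $k/2$. Subsection \ref{sub:real} uses this degree to finish the proof of Theorem \ref{realize}. Subsection \ref{sub:kerv} proves Theorem \ref{kerv} and is independent of the other three.

\subsection{Valuations at the prime $2$}\label{sub:2}

\begin{lem}\label{val}
If $\Lambda=\sum_{j\geq1}\lambda_jy^j$ with $\lambda_j\in\ZZ_2$, then $I(\Lambda)\equiv4k\lambda_1\pmod{2^{\nu(k)+3}}$.
\end{lem}

\begin{proof}
The number $I(y^j)=4^j\frac kj\binom{k-1}{j-1}$ has valuation at least $\nu(k)+2j-\nu(j)$. For $j\geq2$ we have $2j-\nu(j)\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congr}]
For (1) apply Lemma \ref{val} to $\Lambda=(\sL(\xi)-1)/2$. This series is integral by Lemma \ref{integral}, it has $\lambda_1=t(\xi)$, and $I(\Lambda)=4s_k(\xi)$. For (2) apply the lemma to $\Lambda=(\sL(e)-1)(\sL(e')-1)/4$. This series is integral by \eqref{Le}, it has $\lambda_1=0$, and $I(\Lambda)=2\big(s(e+e')-s(e)-s(e')\big)$.
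\end{proof}

\begin{prop}\label{two}
The map $\phi(a)=\Phi_e(a\theta_1)$ sends $2\ZZ_2$ onto $2^{\nu(k)+1}\ZZ_2$.
\end{prop}

\begin{proof}
Let $U=\sL(\theta_1)=1+2y/(3+y)$. Take $a\neq a'$ in $\ZZ_2$ and put $c=a-a'$. For $i\geq1$ we have $\nu\big(2^i\binom ci\big)\geq\nu(c)+i-\nu(i)\geq\nu(c)+1$. Hence
\[
\sL(e)\,U^{a'}(U^c-1)=2c\,\Lambda,\qquad\Lambda\in\tfrac13y+y^2\ZZ_2[y].
\]
By Lemma \ref{val} the number $I(\Lambda)$ has valuation $\nu(k)+2$. Therefore
\[
\nu\big(\phi(a)-\phi(a')\big)=\nu(k)+\nu(a-a').
\]
As $\phi(0)=0$, for each $r\geq1$ the map $\phi$ induces an injection from $2\ZZ_2/2^r\ZZ_2$ to $2^{\nu(k)+1}\ZZ_2/2^{\nu(k)+r}\ZZ_2$. These sets have the same size, so it is a bijection. The claim follows by compactness.
\end{proof}

\subsection{Good degrees}\label{sub:good}

Let $p$ be odd. For $1\leq i\leq k$ put $\tau_i=(\psi^g-1)\omega^i$, an element of $J_{2k}\otimes\ZZ_{(p)}$. By \eqref{logL} and Lemma \ref{integral},
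\begin{equation}\label{gamma}
\sL(\tau_i)\in1+\gamma_iy^i+y^{i+1}\ZZ_p[y],\qquad\gamma_i=(g^{2i}-1)(2^{2i-1}-1)\frac{B_{2i}}{2i}.
\end{equation}

\begin{defn}
The degree $i$ is \emph{good} at $p$ if $\gamma_i$ is a $p$-adic unit.
\end{defn}

\begin{lem}\label{easy}
If $p-1$ divides $2i$, then $i$ is good. The degree $1$ is always good.
\end{lem}

\begin{proof}
Suppose that $p-1$ divides $2i$. Then $g^{2i}-1$ has the same $p$-adic valuation as $2ip$, and $B_{2i}$ has valuation $-1$ by von Staudt's theorem. Moreover $2^{2i-1}-1\equiv-1/2\pmod p$. So $i$ is good. This covers $i=1$ for $p=3$. For $p\geq5$ the number $\gamma_1=(g^2-1)/12$ is a unit.
\end{proof}

\begin{prop}\label{good}
Let $k\geq3$. At every odd prime there is a good degree $i$ with $k/2<i\leq k$.
\end{prop}

The proof uses the following determinant, and the difference operator of the orthogonal polynomials which Touchard attached to the Bernoulli numbers \cite{Tou}.

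\begin{thm}[\cite{AC}]\label{hankel}
We have
\[
\det(B_{i+j})_{0\leq i,j\leq k}=(-1)^{k(k+1)/2}\prod_{m=1}^k\frac{(m!)^6}{(2m)!\,(2m+1)!}.
\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{good}]
If $p\leq2k+1$, take the largest multiple of $(p-1)/2$ not exceeding $k$ and apply Lemma \ref{easy}. So let $p>2k+1$, and assume that no degree in the range is good.

Define a linear form $\ell$ on $\QQ[z]$ by
\[
\ell(z^m)=B_m(\tfrac12)=(2^{1-m}-1)B_m,
\]
where $B_m(\cdot)$ is the Bernoulli polynomial. These values vanish for odd $m$ and are $p$-integral for $m\leq2k+1$. For $i\leq k$ both $g^{2i}-1$ and $2i$ are units. So our assumption says that
\begin{equation}\label{gap}
\ell(z^m)\equiv0\pmod p\qquad\text{for }k<m\leq2k+1.
\end{equation}
Consider the pairing $(Q,R)\mapsto\ell(QR)$ on polynomials of degree at most $k$ over $\ZZ_{(p)}$. Since $\ell((z-\frac12)^m)=B_m$, its determinant is that of Theorem \ref{hankel}, which is a unit. So the pairing is non-degenerate modulo $p$.

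Put $\delta Q(z)=Q(z+\frac12)-Q(z-\frac12)$. The defining recursion of the Bernoulli numbers says that $\ell(\delta Q)=Q'(0)$. Let $DQ=\delta(z^2\delta Q)$, that is,
\[
DQ=(z+\tfrac12)^2\big(Q(z+1)-Q(z)\big)-(z-\tfrac12)^2\big(Q(z)-Q(z-1)\big).
\]
Then $Dz^m=m(m+1)z^m$ plus terms of lower degree. We also have $Q\,DR-R\,DQ=\delta S$, where
\[
S=z^2\big(Q(z-\tfrac12)R(z+\tfrac12)-R(z-\tfrac12)Q(z+\tfrac12)\big).
\]
Since $S'(0)=0$, it follows that $\ell(Q\,DR)=\ell(R\,DQ)$.

Now let $R=Dz^{k+1}-(k+1)(k+2)z^{k+1}$, which has degree at most $k$. For every $Q\in\ZZ_{(p)}[z]$ of degree at most $k$, \eqref{gap} gives
\[
\ell(QR)=\ell\big(z^{k+1}(DQ-(k+1)(k+2)Q)\big)\equiv0\pmod p.
\]
Hence $R\equiv0\pmod p$. On the other hand, modulo $z^2$,
\[
R\equiv(z+\tfrac12)^2(z+1)^{k+1}+(z-\tfrac12)^2(z-1)^{k+1}\equiv
\begin{cases}1/2&k\text{ odd},\\(k+5)z/2&k\text{ even}.\end{cases}
\]
For even $k\geq4$ we have $k+5\leq2k+1<p$. So in both cases we have a contradiction.
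\end{proof}

\begin{rem}
For $k=2$ the argument fails only at $p=k+5=7$. This prime does divide $\gamma_2$, and it is the reason why $F_7$ is not a group.
\end{rem}

\subsection{The equation $\Phi_e=m$}\label{sub:real}

\begin{prop}\label{odd}
For $k\geq3$ and $p$ odd, $\Phi_e$ maps $J_{2k}\otimes\ZZ_p$ onto $\ZZ_p$.
\end{prop}

\begin{proof}
Choose a good degree $i$ with $k/2<i\leq k$. Put $U=\sL(\tau_1)$ and $h=\sL(\tau_i)-1$. Since $2i>k$ we have $h^2=0$, so $\sL(a\tau_i)=1+ah$ for $a\in\ZZ_p$. For an integer $r\geq0$ we obtain
\begin{equation}\label{affine}
\Phi_e(r\tau_1+a\tau_i)=\Phi_e(r\tau_1)+\tfrac a8\,I\big(\sL(e)U^rh\big).
\end{equation}
All terms are $p$-integral by Lemma \ref{integral} and \eqref{Le}. By \eqref{gamma},
\[
I\big(\sL(e)(U-1)^{k-i}h\big)=\gamma_1^{k-i}\gamma_i\,I(y^k)=4^k\gamma_1^{k-i}\gamma_i,
\]
which is a unit. The left side is an integral combination of the numbers $I(\sL(e)U^rh)$ with $0\leq r\leq k-i$. So one of these is a unit. For that $r$ the function \eqref{affine} of $a$ is onto.
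\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
By Propositions \ref{two} and \ref{odd}, the equation $\Phi_e=m$ has a solution in $(2J_{2k})\otimes\ZZ_p$ for every prime $p$. By \eqref{logL}, $\Phi_e$ is a polynomial with rational coefficients on the lattice $J_{2k}$, so it is $p$-adically continuous. By the Chinese remainder theorem some $\theta\in J_{2k}$ has $2\theta$ as close as we like to these solutions at all primes dividing $b$. Then $\Phi_e(2\theta)\equiv m\pmod b$. Let $\xi$ be twice a lift of $\theta$ to $\sN(P^{2k})$.
\end{proof}

\subsection{The Kervaire classes}\label{sub:kerv}

\begin{lem}\label{squares}
The square of every homogeneous class in $H^*(\SG;\FF_2)$ is the reduction of an integral class.
\end{lem}

\begin{proof}
We have $\SG\simeq Q_0S^0$. In any fixed range of degrees its cohomology, with either coefficients, is that of a large symmetric group \cite{BP,Nak}. So it suffices to prove the statement for symmetric groups.

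Consider the class of finite groups for which the statement holds. Since squaring is additive, membership can be tested on additive generators. The class contains the trivial group and is closed under products. It contains a group if it contains a Sylow $2$-subgroup, because transfer commutes with reduction and $\operatorname{tr}\operatorname{res}$ is the identity modulo $2$. A Sylow $2$-subgroup of a symmetric group is a product of iterated wreath products of $C_2$. So it remains to pass from $\Gamma$ to $\Gamma\wr C_2$.

The group $H^*(\Gamma\wr C_2;\FF_2)$ is spanned by transfers $\operatorname{tr}(z\times z')$ from $\Gamma\times\Gamma$ and by classes $w^iN(z)$. Here $w$ generates $H^1(C_2;\FF_2)$ and $N$ is the Evens norm \cite[chapters 5, 6]{Eve}. Transfers commute with Steenrod squares, so $\operatorname{tr}(z\times z')^2=\operatorname{tr}(z^2\times z'^2)$, which lifts. The class $w^2$ lifts. Finally $N(z)^2=N(z^2)$. An integral lift of $z^2$ has even degree, so it has an integral Evens norm, and this reduces to $N(z^2)$.
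\end{proof}

\begin{proof}[Proof of Theorem \ref{kerv}(3)]
The map $\alpha$ factors through $\SG$. The integral cohomology of $\SG$ is finite in positive degrees, and that of $P^{2k}$ is torsion free. By Lemma \ref{squares} we get
\[
0=\alpha^*(K_j^2)=\kappa_j(\alpha)\,x^{2(2^j-1)}.
\]
If $2^j-1\leq k$, then this power of $x$ is non-zero.
\end{proof}

For part (1) we need the Kervaire invariant of a normal map of arbitrary degree.

\begin{thm}[{\cite{Bro69}, \cite[\S1]{Brn}}]\label{brown}
Let $q$ be odd and let $\beta$ be a stable bundle over $P^q$ which is fibre homotopy equivalent to the normal bundle. For each closed $2q$-manifold $M$ with a map of its stable normal bundle to $\beta$, there is a natural quadratic refinement $\mu\colon H^q(M;\FF_2)\to\FF_2$ of the intersection form. Its Arf invariant is a bordism invariant and is additive under disjoint union. For maps of degree one it is the surgery obstruction.
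\end{thm}

No choice enters here. Indeed $H_q(P^q;\FF_2)=0$ and $v_{q+1}(P^q)=0$, so Brown's form takes its values in $\pi_{2q}(T\beta\wedge K(\FF_2,q))\cong\FF_2$, where $T\beta$ is the Thom spectrum. The next lemma contains a special case of the calculation of Kervaire invariants of complete intersections \cite{Bro79,Woo}. We give a direct proof.

\begin{lem}\label{cubic}
For every $n$ there are an odd integer $r$ and $\varepsilon\in\sN(P^n)$ such that $\bar\varepsilon=r(H-H^3)_\RR$ and $c_m(\varepsilon)=1$ whenever $3\leq2m-1\leq n$.
\end{lem}

\begin{proof}
By Theorem \ref{J} there is an odd $r>0$ with $\theta=r(H-H^3)_\RR\in J_n$. Choose generic cubic forms $u_1,\dots,u_r$ on $P^n$ and let
\[
M=\{(z_1,\dots,z_r)\in H^{\oplus r}\mid z_i^3=u_i\text{ for all }i\}.
\]
This is a smooth complete intersection of $r$ cubics in $P^{n+r}$. The projection $M\to P^n$ has degree $3^r$, and the stable tangent bundle of $M$ is pulled back from $TP^n\oplus\theta$. Since $\theta\in J_n$, there is also a degree one normal map $M'\to P^n$ with the same target bundle. The union of $M$ with $3^r-1$ copies of $-M'$ has degree one and defines $\varepsilon$.

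Let $q=2m-1$ and let $M_q$ be the part of $M$ over $P^q$. It is again a smooth complete intersection. As $3^r-1$ is even, Theorem \ref{brown} shows that $c_m(\varepsilon)$ is the Arf invariant of $\mu$ on $H^q(M_q;\FF_2)$. Let $b$ be the dimension of this space.

By the Lefschetz hyperplane theorem, $b=q+1-\chi(M_q)$, where $\chi(M_q)$ is the Euler characteristic. The latter is $3^r$ times the coefficient of $x^q$ in
\[
(1+x)^{q+1}\Big(\frac{1+x}{1+3x}\Big)^r\equiv(1+x)^{q+1}+2x(1+x)^q\pmod4.
\]
That coefficient is congruent to $q+1+2q\equiv q+3$, which is even. So $\chi(M_q)\equiv q+3$ and $b\equiv2\pmod4$.

The group $\Gamma=(C_3)^r$ acts on $M_q$ by multiplying the $z_i$ by cube roots of unity, with quotient $P^q$. It changes the bundle data only by scalar automorphisms of the summands $H$, and these are homotopic to the identity. So $\Gamma$ preserves $\mu$. Its invariants in $H^q(M_q;\FF_2)$ are $H^q(P^q;\FF_2)=0$. Hence the number of zeros of $\mu$ is congruent to $1$ modulo $3$. This number is $2^{b-1}+(-1)^{\operatorname{Arf}\mu}\,2^{b/2-1}$. Since $b\equiv2\pmod4$, it is congruent to $-1+(-1)^{\operatorname{Arf}\mu}$ modulo $3$. Therefore $\operatorname{Arf}\mu=1$.
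\end{proof}

\begin{proof}[Proof of Theorem \ref{kerv}(1) and (2)]
Apply Lemma \ref{cubic} with $n=12k$. For each $j$ with $2^j-1\leq2k$, Corollary \ref{c-kappa} with $m=3\cdot2^{j-1}$ gives $\kappa_j(\varepsilon)=1$. Now restrict $\varepsilon$ to $P^{2k}$. With $g=3$ we have $\bar\varepsilon=-r\theta_1$, so $t(\varepsilon)=-r/3$ by Lemma \ref{integral}. This integer is odd, which proves (1).

For $l\geq1$ let $\varepsilon_l$ be the pullback of $\varepsilon$ under a self-map of $P^{2k}$ sending $x$ to $lx$. Then
\[
\bar\varepsilon_l=-r\theta_l,\qquad t(\varepsilon_l)=l^2t(\varepsilon)\equiv l,\qquad\kappa_j(\varepsilon_l)\equiv l\pmod2.
\]
By Theorem \ref{J} the $\bar\varepsilon_l$ generate $J_{2k}\otimes\ZZ_{(2)}$. So some odd multiple of a given $\xi$ has the form $\sum_la_l\varepsilon_l+\alpha$ with $a_l\in\ZZ$ and $\alpha$ tangential. Since $t(\alpha)=0$, we conclude that
\[
\kappa_j(\xi)\equiv\sum_ll\,a_l+\kappa_j(\alpha)\equiv t(\xi)+\kappa_j(\alpha)\pmod2.\qedhere
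\]
\end{proof}

\end{document}
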